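\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lev}{lev}
\newcommand{\F}{\mathbf{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Extend}{\textsc{Extend}}
\newcommand{\Draw}{\textsc{Draw}}
\newcommand{\Refine}{\textsc{Refine}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Computing the rank of a generic partitioned matrix with $2\times 2$ submatrices in time nearly linear in its size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A=(A_{\alpha\beta}x_{\alpha\beta})$ be a $2\mu\times 2\nu$ symbolic matrix whose blocks are $2\times2$ matrices over a field, each multiplied by its own variable. Hirai and Iwamasa gave a combinatorial algorithm that finds the rank of $A$ in $O((\mu\nu)^2\min\{\mu,\nu\})$ time, and Iwamasa lowered this to $O(\mu\nu\min\{\mu,\nu\}^2)$.

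We give a combinatorial Las Vegas algorithm with expected running time $\tO(m+r^2)$, where $m$ is the number of nonzero blocks and $r$ is the rank. This is $\tO(\mu\nu)$, which is optimal in $\mu$ and $\nu$ up to logarithmic factors, and it improves on the bound given by random substitution and fast matrix multiplication. The algorithm works over every field. It returns a $0/1$ substitution of maximum rank and a certificate of optimality. We also obtain a deterministic $O(mr)$-time algorithm.
\end{abstract}

\section{Introduction}\label{sec:intro}
Given matrices $A_1,\dots,A_k$ over a field $\F$, \emph{Edmonds' problem}~\cite{Edm} is to find the rank of $A_1x_1+\dots+A_kx_k$, where the $x_i$ are variables. Random substitution solves it in polynomial time~\cite{Lov}, whereas a deterministic polynomial-time algorithm would imply circuit lower bounds~\cite{KI}. If each $A_i$ has one nonzero entry, the problem is bipartite matching. We study the case in which each $A_i$ occupies one $2\times2$ block:
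\begin{equation}\label{eq:A}
A=\begin{pmatrix}
A_{11}x_{11}&\cdots&A_{1\nu}x_{1\nu}\\
\vdots&\ddots&\vdots\\
A_{\mu1}x_{\mu1}&\cdots&A_{\mu\nu}x_{\mu\nu}
\end{pmatrix},\qquad A_{\alpha\beta}\in\F^{2\times2}.
\end{equation}
This is called a \emph{$(2\times2)$-type generic partitioned matrix}. Throughout, $m$ is the number of nonzero blocks, $r:=\rank A$, and $\tO$ hides a fixed power of $\log m$.

Iwata and Murota~\cite{IM} proved a min-max formula for $r$. Hirai and Iwamasa~\cite{HI} gave the first combinatorial algorithm, which takes $O((\mu\nu)^2\min\{\mu,\nu\})$ time. In their concluding remarks they outlined an $O(\mu\nu\min\{\mu,\nu\})$-time variant, without proof. Iwamasa~\cite{Iwa} later solved a weighted version of the problem in $O(\mu\nu\min\{\mu,\nu\}^2)$ time. If errors are tolerated, one can substitute random values from a large enough extension field and apply the algorithm of Cheung, Kwok, and Lau~\cite{CKL}. This costs $\tO(m+r^{\omega+o(1)})$, where $\omega$ is the exponent of matrix multiplication; the bound $\omega\le 9/4$ over $\mathbf{C}$ was recently announced~\cite{OAIomega}. Our main result improves on all of these bounds.

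\begin{thm}\label{thm:main}
Over any field, there is a combinatorial Las Vegas algorithm that computes the rank of a matrix~\eqref{eq:A} in expected time $\tO(m+r^2)$, and hence in expected time $\tO(\mu\nu)$. It also returns a substitution $x_{\alpha\beta}\in\{0,1\}$ of rank $r$ and an optimality witness.
\end{thm}

The second bound holds because $r^2\le4\mu\nu$. It is optimal up to the logarithmic factors: if $A$ is given as an array, then $\Omega(\mu\nu)$ blocks must be read even to decide whether $A=O$. Without randomness we prove the following, which establishes the bound announced in~\cite{HI}.

\begin{thm}\label{thm:det}
The same output can be computed deterministically in $O(mr)$ time.
\end{thm}

The input is the list of nonzero blocks. We charge unit time for an arithmetic operation in $\F$, and for a comparison in some fixed total order on $\F$. Any order will do, such as the lexicographic order of encodings; it serves only to keep subspaces in search trees.

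The algorithm performs $r$ searches for an augmenting path and avoids looking at most edges in each of them. The basic device is due to Li, Li, and Zhang~\cite{LLZ}, who used it for matching in graphs. One draws a random edge crossing the boundary of the explored set, raises its weight if it points outward, and lowers its weight if it points inward. A supermartingale supported on an optimal solution shows that the useful edges stay heavy. For the matrix~\eqref{eq:A}, the explored set becomes a family of subspaces, and three further ingredients are needed.
\begin{itemize}
\item We need to augment in $O(r)$ time, whatever the order in which edges are found. The procedure of~\cite{HI} takes quadratic time. We get linear time by letting the order of discovery choose a flag at each vertex.
\item Whether an edge points inward depends on certain lines that belong to the unknown optimal solution. We keep several weighted copies of the edge, each with a guess for these lines, and create new guesses as the algorithm runs.
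\item The edges crossing a family of subspaces do not form a cut of a fixed graph, so cut samplers for graphs do not apply. We build a sampler that learns the relevant linear structure from its own wasted samples.
\end{itemize}
We do not obtain a deterministic $\tO(\mu\nu)$ bound, nor an almost-linear bound for sparse inputs.

\paragraph{Related work.}
For the matrices~\eqref{eq:A}, rank and noncommutative rank coincide (see~\cite{HI}). Hence the algorithms for noncommutative rank~\cite{GGOW,IQS} apply, with much larger running times. Our matchings are a reformulation of those in~\cite{HI,Iwa}, and our search follows the labeling procedure of~\cite{HI}.

Sampling the residual graph goes back to Karger and Levine~\cite{KL}. Li~\cite{Li} extended it to directed graphs by reweighting the edges, and the rule of~\cite{LLZ} is a stochastic form of this reweighting. Both~\cite{Li} and~\cite{LLZ} sample with the help of expander decompositions. Our sampler borrows from that setting the practice of working on the smaller side of a cluster and charging a split to that side (see, e.g.,~\cite{SW}). Other combinatorial algorithms of nearly quadratic running time for bipartite matching and maximum flow appear in~\cite{CK,BBLST}. Maximum flow can be solved in almost-linear time~\cite{CKLPGS}, and the same has been announced for general matching~\cite{OAImatch}. We know of no reduction from our problem to either of them.

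\paragraph{Organization.}
Section~\ref{sec:matching} defines matchings. Section~\ref{sec:aug} describes the search and the augmentation, and proves Theorem~\ref{thm:det}. Section~\ref{sec:random} proves Theorem~\ref{thm:main} using a sampler that is constructed in Section~\ref{sec:sampler}. Section~\ref{sec:remarks} contains further remarks. The proofs rely on none of the cited results.

\section{Matching}\label{sec:matching}
\subsection{Notations}
Let $G$ be the bipartite graph with \emph{row vertices} $\alpha$, \emph{column vertices} $\beta$, and an edge $e=\beta\alpha$ for each nonzero block $A_e:=A_{\alpha\beta}$. We assume $m\ge1$ and delete isolated vertices, so that $\mu+\nu\le 2m$. Note that $r\le2m$. Every vertex has its own copy of $\F^2$, and $A_e$ maps the copy at $\beta$ to the copy at $\alpha$. A \emph{line} is a $1$-dimensional subspace, and $A_e^{-1}X$ is the preimage of $X$.

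A \emph{cut} $W$ assigns a subspace $W_v\subseteq\F^2$ to each vertex $v$. Its \emph{gain} is
\[
g(W):=\sum_\beta\dim W_\beta-\sum_\alpha\dim W_\alpha .
\]
An edge $e=\beta\alpha$ is \emph{violated} if $A_eW_\beta\not\subseteq W_\alpha$. If no edge is violated, then $A$ maps $\bigoplus_\beta W_\beta$ into $\bigoplus_\alpha W_\alpha$, and therefore
\begin{equation}\label{eq:weak}
r\le 2\nu-g(W).
\end{equation}
Such a cut is an \emph{optimality witness} if equality holds.

\subsection{Definition and basic properties}
A \emph{frame} at a vertex is a pair of distinct lines. Its two orderings are the two \emph{slots} of the vertex. We write a slot as $s=(H_s,L_s)$, call $H_s$ its \emph{high line} and $L_s$ its \emph{low line}, and put $\bar s:=(L_s,H_s)$.

Fix a frame at every vertex. A \emph{link} is a triple $(e,s,t)$, consisting of an edge $e=\beta\alpha$, a slot $s$ at $\beta$, and a slot $t$ at $\alpha$, such that
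\begin{equation}\label{eq:link}
A_eH_s=H_t,\qquad A_eL_s\subseteq L_t .
\end{equation}
The rank of the link is the rank of $A_e$. For a rank-1 link, $L_s=\ker A_e$ and $H_t=\im A_e$. For a rank-2 link, $(e,\bar s,\bar t)$ is also a link, which we call its \emph{shadow}.

Let $M$ be a set of links, no two of which share a slot. Viewed as a multigraph, $M$ consists of paths and even cycles. We can therefore give each slot a \emph{sign} $\pm$ so that $s$ and $\bar s$ have opposite signs and the two slots of each link of $M$ have the same sign. A \emph{double} is a component formed by two links on the same edge; they are shadows of each other. We call $M$, together with the frames, a \emph{matching} if the following holds.
\begin{description}
\item[(Cycle)] Every cycle of $M$ that is not a double has a rank-1 link of each sign.
\end{description}
Let $\tilde A_M$ be obtained from $A$ by setting $x_e=1$ for the edges used by $M$ and $x_e=0$ for the others.

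\begin{prop}\label{prop:rank}
Every matching $M$ satisfies $|M|\le\rank\tilde A_M\le r$.
\end{prop}

During an augmentation it is easier to specify only one line per vertex. A \emph{flag} at $v$ is a line $P_v$. It defines a \emph{lower layer} $(0,P_v)$ and an \emph{upper layer} $(P_v,\F^2)$. A \emph{graded link} consists of an edge $e=\beta\alpha$, a layer $(S_0,S_1)$ at $\beta$, and a layer $(T_0,T_1)$ at $\alpha$ such that
\begin{equation}\label{eq:graded}
A_eS_0\subseteq T_0,\qquad A_eS_1\subseteq T_1,\qquad A_eS_1\not\subseteq T_0 .
\end{equation}

\begin{prop}\label{prop:convert}
From $k$ graded links, no two of which share a layer, one can construct a matching of size $k$ in $O(k)$ time.
\end{prop}

\subsection{Proofs}
\begin{proof}[Proof of Proposition~\ref{prop:rank}]
Choose bases along the frames, and index rows and columns by slots through their high lines. The nonzero entries of $\tilde A_M$ are then at the links of $M$ and at their shadows. Take the square submatrix on the matched slots, with $M$ on the diagonal. A nonzero off-diagonal entry is the shadow of a rank-2 link outside the doubles, and it connects the two neighbors of that link in $M$. A cyclic sequence of such entries would run around a cycle of $M$ in which all links of one sign have rank 2. This is excluded by (Cycle). So the determinant is the product of the diagonal entries, which is nonzero.
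\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convert}]
The graded links form paths and even cycles. If every second link of a cycle has rank 2, replace the cycle by doubles on those edges. The frame of such a double is arbitrary at one end and is carried to the other end by $A_e$. This preserves the number of links and ensures (Cycle).

At each remaining vertex we choose a line $P'_v\ne P_v$. The lower layer becomes the slot $(P_v,P'_v)$, and the upper layer becomes the slot $(P'_v,P_v)$. For a graded link on $e=\beta\alpha$ whose layers become $s$ and $t$, we require
\begin{equation}\label{eq:solve}
P'_\beta=A_e^{-1}L_t\ \text{ if $s$ is lower},\qquad P'_\alpha=A_eH_s\ \text{ if $t$ is upper}.
\end{equation}
Each $P'_v$ is the left-hand side of at most one equation. By~\eqref{eq:graded}, we have $A_eH_s\not\subseteq L_t$ for every choice of the lines $P'_v\neq P_v$. Hence each right-hand side is a line different from the flag at that vertex.

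For a rank-1 link the right-hand sides are $\ker A_e$ and $\im A_e$. So one unknown depends on another only across a rank-2 link whose layers are both lower or both upper, and each link carries a dependence in one direction only. A circular dependence would thus be a cycle of rank-2 links, and none is left. We can therefore solve~\eqref{eq:solve} by propagation, choosing the unconstrained lines arbitrarily.

It remains to check~\eqref{eq:link}. The equality $A_eH_s=H_t$ follows from~\eqref{eq:solve} if $t$ is upper, and from~\eqref{eq:graded} if $t$ is lower. The inclusion $A_eL_s\subseteq L_t$ follows from~\eqref{eq:solve} if $s$ is lower. If $s$ is upper, then $A_eL_s=A_eS_0\subseteq T_0\subseteq L_t$.
\end{proof}

\section{Augmenting path}\label{sec:aug}
\subsection{Search}\label{subsec:search}
Let $M$ be a matching. Define a digraph $D$ on the slots as follows. Each link $(e,s,t)\in M$ gives an arc $t\to s$. If the link has rank 2, its shadow gives an arc $\bar s\to\bar t$. Arcs preserve signs.

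A search marks slots as \emph{reached} in stages $0,1,2,\dots$. The \emph{level} $\lev(s)$ is the stage in which $s$ is reached, and is $\infty$ if $s$ is not reached. The \emph{current cut} $W$ assigns to each vertex the span of the high lines of its reached slots. Stage $0$ reaches the unmatched column slots and everything reachable from them in $D$. Each later stage is a call of the following procedure on an arbitrary violated edge $e=\beta\alpha$.

\paragraph{$\Extend(e)$.}
\begin{enumerate}
\item Among the reached slots $s$ at $\beta$ with $A_eH_s\not\subseteq W_\alpha$, choose one of least level.
\item If $\alpha$ lies on a double and $W_\alpha=0$, change the two frames of this double so that $A_eH_s$ is a line of the frame at $\alpha$.
\item Call an unreached slot $t$ at $\alpha$ an \emph{entry} if $A_eH_s\not\subseteq L_t$. Reach the entries and all unreached slots that are reachable from them in $D$.
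\end{enumerate}
There is at least one entry, and $A_eH_s\subseteq W_\alpha$ holds after the call. Step 2 changes only unreached slots. It guarantees that the two slots of a vertex on a double are never reached in the same stage. The search \emph{succeeds} at the end of a stage that reaches an unmatched row slot.

\begin{thm}\label{thm:search}
Until the search succeeds, $g(W)=2\nu-|M|$. The search calls $\Extend$ at most $|M|+1$ times. If it succeeds, we can construct a matching of size $|M|+1$. These calls, this construction, and stage $0$ of the next search take $O(|M|+1)$ time in total and change $O(|M|+1)$ subspaces $W_v$.
\end{thm}

The proof is in Section~\ref{subsec:augment}. To \emph{complete a search by scanning}, go through the edges at every $\beta$ once, and again whenever $W_\beta$ grows, calling $\Extend$ on each edge as long as it is violated. This takes $O(m)$ time. Either the search succeeds, or it ends with no violated edge. In the latter case, Proposition~\ref{prop:rank} and~\eqref{eq:weak} give
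\begin{equation}\label{eq:opt}
|M|\le\rank\tilde A_M\le r\le 2\nu-g(W)=|M|,
\end{equation}
so $\tilde A_M$ has maximum rank and $W$ is an optimality witness. Starting from $M=\emptyset$, we reach this situation after $r+1$ searches. This proves Theorem~\ref{thm:det}. It also shows that a matching of size $r$ exists.

\subsection{Augmentation}\label{subsec:augment}
We prove Theorem~\ref{thm:search}. A matched column slot can be reached only from its partner, and the reached set is closed in $D$. Hence every $(e,s,t)\in M$ satisfies
\begin{equation}\label{eq:levels}
\lev(s)=\lev(t),\qquad\text{and}\qquad \lev(\bar t)\le\lev(\bar s)\ \text{ if the link has rank 2}.
\end{equation}
The equality gives the formula for $g(W)$. Each call that does not succeed reaches a new matched row slot, which bounds the number of calls.

Suppose that the search succeeds. Every reached slot, other than an unmatched column slot, has a predecessor. For an entry, this is the slot $s$ of step 1. For any other slot, it is the tail of the arc of $D$ through which the slot was reached. Tracing predecessors gives a path $\Gamma$ from an unmatched column slot to an unmatched row slot. Levels do not decrease along $\Gamma$. If $\Gamma$ visits level $i$, its part $\Gamma_i$ in that level is a path in $D$ and has a single sign $\sigma_i$. For the other levels, including $\infty$, put $\sigma_i:=+$.

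Form $M'$ from $M$ by deleting the links whose arcs $t\to s$ lie on $\Gamma$, and adding
\begin{itemize}
\item the shadows whose arcs lie on $\Gamma$, and
\item the triple $(e,s,t)$ for every step of $\Gamma$ from a slot $s$ to an entry $t$ of a call $\Extend(e)$.
\end{itemize}
Then $|M'|=|M|+1$, and no two members of $M'$ share a slot. We shall choose flags that turn all members of $M'$ into graded links. Proposition~\ref{prop:convert} then gives the new matching.

\paragraph{Choice of flags.}
At each vertex we declare one slot \emph{lower} and the other \emph{upper}, and take the high line of the lower slot as the flag. In this way each slot $s$ corresponds to a layer $(S_0,S_1)$ with
\begin{equation}\label{eq:layer}
S_0\subseteq L_s,\qquad S_1=S_0+H_s .
\end{equation}
If the two slots have different levels, the one of smaller level is lower. Otherwise the vertex is \emph{tied}. At a tied vertex of level $i$, the lower slot is the one of sign $\sigma_i$, except on a set $B_i$ of such vertices, where it is the one of sign $-\sigma_i$. The set $B_i$ is defined as follows.
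\begin{enumerate}
\item[(a)] If $i=0$ or $\Gamma$ does not visit level $i$, then $B_i:=\emptyset$.
\item[(b)] If $i\ge1$ and $\Gamma_i$ is the last part of $\Gamma$, then $B_i$ consists of all tied vertices of level $i$.
\item[(c)] Otherwise $\Gamma_i$ runs from an entry at a vertex $\alpha$ to a column slot, and its first arc comes from a link $f_i\in M$. Consider the graph formed by the tied vertices of level $i$ and the rank-2 links of $M\setminus\{f_i\}$ between them. Let $B_i$ be the component of $\alpha$ in this graph, or $\emptyset$ if $\alpha$ is not tied.
\end{enumerate}

\begin{lem}\label{lem:ends}
Let $\Gamma$ step from a slot $s$ to an entry $t$. If the vertex of $s$ is tied, then $s$ is lower. If the vertex of $t$ is tied, then $t$ is upper.
\end{lem}
\begin{proof}
The statement about $t$ is immediate from (b) and (c). The slot $s$ is the end of some $\Gamma_i$, and we must show that its vertex $\beta$ is not in $B_i$. Only case (c) needs an argument. The path $\Gamma_i$ follows a path of $M$ from $\alpha$ to $\beta$ that contains $f_i$, and the links of sign $-\sigma_i$ on it have rank 2. If $\beta\in B_i$, there is a second path from $\alpha$ to $\beta$, which avoids $f_i$ and has only rank-2 links. The two paths form a cycle of $M$ with no rank-1 link of sign $-\sigma_i$. By (Cycle) it is a double. But a double has no tied vertex of finite level.
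\end{proof}

\paragraph{Old links and shadows.}
Let $(e,s,t)\in M'$ be a link of $M$ or a shadow. By~\eqref{eq:link} and~\eqref{eq:layer}, condition~\eqref{eq:graded} reduces to $A_eS_0\subseteq T_0$. This can fail only if $A_e$ has rank 2, $s$ is upper, and $t$ is lower. Suppose that this happens. Then
\[
\lev(\bar s)\le\lev(s)=\lev(t)\le\lev(\bar t)\le\lev(\bar s).
\]
For a link of $M$, the equality and the last inequality are~\eqref{eq:levels}. For a shadow, the equality holds because its arc lies in one $\Gamma_i$, and the last inequality is~\eqref{eq:levels} for $(e,\bar s,\bar t)\in M$.

So both ends of $e$ are tied at the same level $i$. Their lower slots $\bar s$ and $t$ have opposite signs, so exactly one end lies in $B_i$. This is possible only in case (c), with $(e,s,t)$ equal to $f_i$ or to its shadow. However, $f_i$ has been deleted. Its shadow has level $i$ and sign $-\sigma_i$, so it does not lie on $\Gamma$. This is a contradiction.

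\paragraph{New edges.}
Let $(e,s,t)\in M'$ come from a call $\Extend(e)$ with $e=\beta\alpha$. Let $X$ and $X'$ be the subspace $W_\alpha$ before and after the call. We check the three conditions of~\eqref{eq:graded}.

We have $X\subseteq T_0$: either $X=0$, or $X=H_{\bar t}$ and $t$ is upper. We also have $A_eS_0\subseteq X$. This is trivial if $s$ is lower. If $s$ is upper, then $\lev(\bar s)<\lev(s)$ by Lemma~\ref{lem:ends}, and the choice in step 1 gives $A_eH_{\bar s}\subseteq X$. Hence $A_eS_0\subseteq T_0$.

The second condition is trivial if $t$ is upper. If $t$ is lower, then $\lev(\bar t)>\lev(t)$ by Lemma~\ref{lem:ends}, so $A_eS_1\subseteq X'=H_t=T_1$. The third condition holds because $A_eH_s\not\subseteq L_t\supseteq T_0$.

\paragraph{Running time.}
A vertex without links has a default state: $W_\beta=\F^2$ with both slots of level $0$, or $W_\alpha=0$. Such a vertex is touched only if it is an end of an edge passed to $\Extend$. Every other vertex is handled a bounded number of times. This completes the proof of Theorem~\ref{thm:search}.\qed

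\section{Finding violated edges by sampling}\label{sec:random}
Over all searches, $\Extend$ is called at most
\[
R:=(r+1)^2
\]
times, and the searches and augmentations take $O(R)$ time. What remains is to find the violated edges without scanning.

\subsection{Probes}
Let each of $H$ and $L$ be a line or the wildcard $*$, and assume that they are not the same line. The \emph{value} of a subspace $X\subseteq\F^2$ is
\[
\phi_{H,L}(X):=\begin{cases}1&\text{if $X=\F^2$ or $X=H$},\\ 0&\text{if $X=0$ or $X=L$},\\ 1/2&\text{otherwise},\end{cases}
\]
where no subspace equals $*$. The value is monotone in $X$. For a slot $s$ we write $\phi_s:=\phi_{H_s,L_s}$. Then
\begin{equation}\label{eq:dim}
\phi_s(X)+\phi_{\bar s}(X)=\dim X .
\end{equation}

A \emph{probe} is a triple $(e,H,L)$, where $e=\beta\alpha$ is an edge, $H$ is a line at $\beta$ or $*$, and $L$ is a line at $\alpha$ or $*$. It has two \emph{ends}, and each end has a high line and a low line, possibly $*$:
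\begin{center}
\begin{tabular}{c|cc}
& end at $\beta$ & end at $\alpha$\\ \hline
$\rank A_e=2$ & $(H,\ A_e^{-1}L)$ & $(A_eH,\ L)$\\
$\rank A_e=1$ & $(H,\ \ker A_e)$ & $(\im A_e,\ L)$
\end{tabular}
\end{center}
Here $A_e*=A_e^{-1}*=*$. We require that the two entries at an end are not the same line. For a link $(e,s,t)$, the ends of the probe $(e,H_s,L_t)$ are exactly $s$ and $t$. A general probe is a partial guess of such a link.

The \emph{values} of a probe are the values of $W_\beta$ and $W_\alpha$ at its ends, listed in this order. A probe is \emph{idle} if its values are $(0,0)$ or $(1,1)$, or if $A_e$ has rank 2 and $A_eW_\beta=W_\alpha$. Otherwise it is \emph{active}. An active probe is \emph{forward} if $e$ is violated, and \emph{backward} if not.

\begin{lem}\label{lem:values}
An idle probe has equal values. If $e$ is not violated, then a probe on $e$ is either idle or has its first value smaller than its second.
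\end{lem}
\begin{proof}
If $A_e$ has rank 2, use it to identify the two ends. The first assertion is then clear, and the second follows from monotonicity, since two nested subspaces of value $1/2$ are equal. If $A_e$ has rank 1, the first assertion holds by definition. If moreover $e$ is not violated, then $W_\beta\subseteq\ker A_e$ or $\im A_e\subseteq W_\alpha$. So the first value is $0$ or the second is $1$.
\end{proof}

Let $K$ be the least integer with $2^K\ge6(2m+1)^2$. Each stored probe has a \emph{period} in $\{1,2,4,\dots,2^{K-1}\}$, and its weight is the reciprocal of its period. Several stored probes may have the same triple. The following theorem is proved in Section~\ref{sec:sampler}.

\begin{thm}\label{thm:sampler}
There is a data structure that maintains a cut and a collection of probes under three kinds of updates: inserting a probe, deleting a probe, and changing one subspace $W_v$. At all times it \emph{offers} a set of ends that includes at least one end of every active probe, and it reports whether this set is empty. Its operation $\Draw$ returns an offered end with probability proportional to the weight of its probe, and may then change the offered set.

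The operations may be chosen adaptively, subject to a known bound $m^{O(1)}$ on the number of insertions. The expected total time is $\tO(m+\E[u+d])$, where $u$ is the number of updates and $d$ is the number of draws that return an end of an active probe.
\end{thm}

\subsection{Algorithm}
The algorithm repeats the following \emph{trial} until it produces an output. The data structure always holds the current cut of the search. Whenever a search succeeds in step 2, we augment and start the next search.
\begin{enumerate}
\item Start a search from $M=\emptyset$. Insert $(e,*,*)$ with period $1$ for every edge $e$.
\item While some end is offered, call $\Draw$. Let $a=(e,H,L)$ be the probe drawn, with $e=\beta\alpha$ and period $z$.
\begin{itemize}
\item If $a$ is idle, do nothing.
\item If $a$ is forward, reset its period to $1$ and call $\Extend(e)$.
\item If $a$ is backward, then with probability $1/4$ \emph{demote} it as follows. If its values are $(1/2,1)$ and $H=*$, insert $(e,W_\beta,L)$ with period $z$. If its values are $(0,1/2)$ and $L=*$, insert $(e,H,W_\alpha)$ with period $z$. In every case double the period of $a$, and discard $a$ if the period becomes $2^K$.
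\end{itemize}
\item Complete the current search by scanning. If it does not succeed, output $|M|$, $\tilde A_M$, and $W$.
\end{enumerate}
The inserted triples are probes, because a line of value $1/2$ differs from the lines already present at that end. By~\eqref{eq:opt}, any output is correct. Theorem~\ref{thm:main} therefore follows from the next two lemmas.

\begin{lem}\label{lem:time}
A trial takes $\tO(m+r^2)$ expected time.
\end{lem}

\begin{lem}\label{lem:success}
A trial produces an output with probability at least $1/2$.
\end{lem}

\subsection{Proofs}
\begin{proof}[Proof of Lemma~\ref{lem:time}]
There are at most $R$ forward draws. For $j=0,1,2$, let $n_j$ be the number of probes ever created in which exactly $j$ of $H,L$ are lines. Let $d_j$ be the number of demotions of these probes. A probe is demoted at most $K$ times before it is reset or discarded, so $d_j\le K(n_j+R)$. Also $n_0=m$ and $n_{j+1}\le d_j$. Hence there are always $O(K^3(m+R))$ probes and demotions in total.

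A backward draw causes a demotion with probability $1/4$, so the expected number of active draws is $O(K^3(m+R))$. A change of period is a deletion followed by an insertion. The cut changes $O(R)$ times by Theorem~\ref{thm:search}. Now apply Theorem~\ref{thm:sampler}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:success}]
Fix a matching $M^*$ of size $r$, with its own frames. For a link $f=(e,s,t)\in M^*$ with $e=\beta\alpha$, put
\[
\delta_f:=\phi_s(W_\beta)-\phi_t(W_\alpha),
\]
where $W$ is the current cut. Exactly $2\nu-r$ column slots are unmatched in $M^*$, and all values lie in $[0,1]$. So~\eqref{eq:dim} and Theorem~\ref{thm:search} show that, before every draw and at the end of step 2,
\begin{equation}\label{eq:sum}
\sum_{f\in M^*}\delta_f\ \ge\ g(W)-(2\nu-r)\ =\ r-|M|\ \ge\ 0 .
\end{equation}

Say that a probe $(e,H,L)$ \emph{covers} $f=(e,s,t)$ if $H\in\{*,H_s\}$ and $L\in\{*,L_t\}$. If a covering probe has value $0$ or $1$ at an end, this value agrees with the corresponding term $\phi_s(W_\beta)$ or $\phi_t(W_\alpha)$. Together with Lemma~\ref{lem:values}, applied to $(e,H_s,L_t)$, this gives two facts about a covering probe:
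\begin{itemize}
\item if it is idle, then $\delta_f=0$;
\item if it is backward, then $\delta_f\le0$.
\end{itemize}
Suppose that it is backward and $\delta_f=0$. Its values cannot be $(0,1)$, since then $\delta_f=-1$. If they are $(1/2,1)$, then $\phi_s(W_\beta)=1$, so $W_\beta=H_s$ and $H=*$. If they are $(0,1/2)$, then likewise $W_\alpha=L_t$ and $L=*$. In both cases a demotion inserts a new probe that covers $f$.

We assign to each $f\in M^*$ a covering probe, its \emph{guard}. Initially the guard is $(e,*,*)$. If the guard is demoted at a time when $\delta_f=0$, the newly inserted probe becomes the guard. Let $z_f$ be the period of the guard. Let $c_f$ be the number of draws so far that returned the then current guard of $f$ as a forward probe. An edge carries at most two links of $M^*$, so $\sum_fc_f\le2R$. Define
\[
\Phi:=2R+\sum_{f\in M^*}(z_f-c_f)\ \ge\ \sum_{f\in M^*}z_f .
\]
We stop this process when a guard is discarded or step 2 ends.

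Consider one draw, conditioned on the past. Let $\Lambda$ be the total weight of the offered ends. An active guard has one or two offered ends, so it is drawn with probability between $1/(z_f\Lambda)$ and $2/(z_f\Lambda)$. We claim that the expected change of $z_f-c_f$ is at most $-\delta_f/\Lambda$.
\begin{itemize}
\item If the guard is idle, then $\delta_f=0$ and nothing changes.
\item If it is forward, drawing it changes $z_f-c_f$ by $-z_f$. The expected change is at most $-1/\Lambda\le-\delta_f/\Lambda$.
\item If it is backward and $\delta_f=0$, nothing changes, because the new guard has the old period.
\item If it is backward and $\delta_f\le-1/2$, the expected change is at most
\[
z_f\cdot\frac14\cdot\frac{2}{z_f\Lambda}=\frac1{2\Lambda}\le-\frac{\delta_f}{\Lambda}.
\]
\end{itemize}
By~\eqref{eq:sum}, $\Phi$ is a nonnegative supermartingale. It starts at $2R+r\le3(2m+1)^2\le2^{K-1}$, and it is at least $2^K$ when a guard is discarded. By the maximal inequality, this happens with probability at most $1/2$.

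Suppose that no guard is discarded. At the end of step 2 no end is offered, so all guards are idle. Then every $\delta_f$ is zero, and~\eqref{eq:sum} gives $|M|=r$. The search in step 3 cannot succeed, so the trial produces an output.
\end{proof}

\section{Sampler}\label{sec:sampler}
This section proves Theorem~\ref{thm:sampler}. We divide the probes into clusters. Each cluster knows some assignments of subspaces under which all its probes are idle, and it offers the ends at which $W$ departs from the closest of these assignments. If almost all offered ends belong to idle probes, the cluster is refined.

Let $J_0$ be the given bound on the number of insertions. Put
\[
\lambda:=\lceil\log_2J_0\rceil+2=O(\log m),\qquad \varepsilon:=\frac1{24(\lambda+4)^2}.
\]

\subsection{Preliminaries}
\paragraph{Groups.}
Probes of the same period are kept in \emph{groups} by the logarithmic method~\cite{BS}. An inserted probe forms a group of order $0$. Two groups of the same period and the same order $j$ are replaced by a fresh group of order $j+1$, which contains the probes that remain in them. After its creation a group only loses probes. The data structure will sometimes \emph{evict} a probe, that is, delete it and insert it again. Let $J$ be the number of insertions so far, including these reinsertions. As long as $J\le2^\lambda$, all orders are at most $\lambda$, and the initial sizes of all groups ever created sum to at most $(\lambda+1)J$.

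\paragraph{Nodes and clusters.}
Within a group, the ends at a vertex $v$ are divided into \emph{nodes}. For such a node $x$ we write $W_x:=W_v$. The \emph{degree} of $x$ is its number of ends, and nodes of degree $0$ are removed. The \emph{volume} of a set of nodes is the sum of their degrees. The nodes of a group are divided into \emph{clusters} so that the two ends of every probe lie in the same cluster.

\paragraph{Marks.}
A node may carry a \emph{high mark}, a line that is the high line of all its ends. It may similarly carry a \emph{low mark}. Write $X\sim_xX'$ if $X=X'$, or if each of $X,X'$ is $\F^2$ or the high mark of $x$, or if each of them is $0$ or the low mark of $x$. This is an equivalence relation. Equivalent subspaces have the same value at every end of $x$, and they are equal if this value is $1/2$.

\paragraph{Sections.}
Each cluster has a family of \emph{sections}, each of which assigns a subspace $\pi_x$ to every node $x$ of the cluster. The family always contains the constant assignments $0$ and $\F^2$. Its other members are \emph{line sections}. A line section assigns a line to each node so that, for every probe of the cluster, $A_e$ has rank 2 and maps the line at the column node onto the line at the row node.

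A cluster stores at most three \emph{basic} line sections, which differ from each other at every node. If it stores fewer than three, these are all its line sections. If it stores three, then each node has a unique projective coordinate in which the basic lines are $0,1,\infty$. The blocks $A_e$ of the cluster preserve this coordinate. So every point of $\F\cup\{\infty\}$ defines a line section, and we include all of them in the family. Every line at every node then belongs to a section.

In all cases, distinct sections differ at every node, and every probe of the cluster would be idle if $W$ were replaced by a section. A fresh group has one node per vertex that it meets, one cluster, no marks, and no line sections.

\subsection{Offered ends}
A node $x$ \emph{agrees} with a section $\pi$ if $W_x\sim_x\pi_x$. In each cluster, let $\pi$ be a section that maximizes the volume of the agreeing nodes. Let $N$ be the set of nodes of the cluster that do not agree with $\pi$, and let $q$ be its volume. The cluster offers the $q$ ends at the nodes of $N$.

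\begin{lem}\label{lem:offer}
Every active probe has an offered end.
\end{lem}
\begin{proof}
Suppose that both nodes of a probe agree with $\pi$. Its values under $W$ are then its values under $\pi$, and these are equal. If they are $0$ or $1$, the probe is idle. If they are $1/2$, then $W$ coincides with $\pi$ at both nodes, and again the probe is idle.
\end{proof}

A node agrees with at most one constant section and at most one line section, and these can be computed in constant time. We keep the nodes of a cluster in a balanced search tree sorted by this pair, with sums of degrees in the subtrees. The nodes that agree with a given section then occupy at most three intervals. A priority queue holds the constant sections and those line sections that have an agreeing node, keyed by the agreeing volume. A further tree holds all clusters, with weights $q/z$, where $z$ is the period of the cluster.

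With these structures, the following operations take $\tO(1)$ time: inserting, deleting, or changing a node; choosing a cluster with probability proportional to $q/z$; and choosing a uniformly random offered end in it. The set $N$ can be listed in $\tO(q)$ time.

The operation $\Draw$ makes these two random choices and returns the end. If its probe is idle, then with probability $1/q$ it also calls $\Refine$ on the chosen cluster.

\subsection{Refinement}
The procedure $\Refine$ examines all $q$ offered ends. If at least $\varepsilon q$ of them belong to active probes, it does nothing. Otherwise it proceeds as follows.

Let $x\in N$. For each kind, high or low, for which $x$ has no mark, and each line $X\in\{W_x,\pi_x\}$, form the \emph{class} of the ends of $x$ whose line of that kind is $X$. There are at most four classes at $x$. A class is \emph{heavy} if it contains at least an $\varepsilon$ fraction of the ends of $x$.

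\paragraph{Case 1: the nodes with a heavy class have volume at least $\varepsilon q$.}
At each such node, move one heavy class to a new node of the same cluster. The new node inherits the marks and the sections of the old one, and it receives the line of the class as a further mark. At least $\varepsilon^2q$ ends gain a mark.

\paragraph{Case 2: these nodes have volume less than $\varepsilon q$.}
Now at most $\varepsilon q+4\varepsilon q$ ends lie in classes. Evict the probes of these ends, and evict the active probes of the cluster. At most $6\varepsilon q$ probes are evicted. Partition $N$ into parts by placing each node $x$ in the first of the following that applies:
\begin{enumerate}
\item the part of the section $\F^2$, if $W_x\sim_x\F^2$;
\item the part of the section $0$, if $W_x\sim_x0$;
\item the part of a line section $\pi'$, if $W_x=\pi'_x$;
\item the \emph{new part}.
\end{enumerate}
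Each part becomes a cluster of its own and inherits the sections. The new part receives $W$ as a further basic line section. The nodes outside $N$ remain in the old cluster. The evicted probes are reinserted after these changes.

\begin{lem}\label{lem:split}
Case 2 produces valid clusters. Every end at $N$ that is not evicted moves to a cluster that has at most half the old volume, or has one more basic line section.
\end{lem}
\begin{proof}
Consider a probe that is not evicted and has an end at $x\in N$. Let $y$ be its other node. The probe is idle, and its end at $x$ lies in no class. Hence, for $X\in\{W_x,\pi_x\}$, the value of $X$ at this end satisfies
\begin{equation}\label{eq:cert}
\text{value }1\iff X\sim_x\F^2,\qquad \text{value }0\iff X\sim_x0 .
\end{equation}

Suppose that $y\notin N$. Then $W$ and $\pi$ have the same value at $y$. Each of them has equal values at the two ends, so they also have the same value at $x$. If this value is $0$ or $1$, then~\eqref{eq:cert} gives $W_x\sim_x\pi_x$. If it is $1/2$, then $W_y=\pi_y$, and the invertible map $A_e$ gives $W_x=\pi_x$. Both conclusions contradict $x\in N$.

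Thus $y\in N$, and~\eqref{eq:cert} holds at $y$ too. If the common value of the probe is $1$ or $0$, then $x$ and $y$ lie in the part of the same constant section. If it is $1/2$, then $A_e$ has rank 2 and matches the lines $W_x$ and $W_y$. These lines then belong to the same line section, or both belong to none. In every case $x$ and $y$ lie in the same part.

It also follows that $W$ is a line section on the new part, and it differs from all old sections at every node. The new part can be nonempty only if there were fewer than three basic line sections. So all the clusters are valid.

Finally, the nodes in the part of a section $\pi'$ agree with $\pi'$. By the choice of $\pi$, their volume before the eviction is at most the volume outside $N$. They lie inside $N$, so their volume is at most half that of the cluster.
\end{proof}

Apart from the reinsertions, a call of $\Refine$ takes $\tO(q)$ time.

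\subsection{Running time}
Assume for the moment that $J\le2^\lambda$, and consider a group created with $n$ probes. Each of its $2n$ ends gains at most two marks. So the sum of $q$ over the calls in Case 1 is at most $4n/\varepsilon^2$. By Lemma~\ref{lem:split}, an end is offered in at most $\lambda+4$ calls in Case 2: at most $\lambda$ halve its cluster, at most three add a section, and at most one evicts it. So the sum of $q$ over the calls in Case 2 is at most $2n(\lambda+4)$.

Summing over the groups, the number of evictions is at most
\[
6\varepsilon\cdot2(\lambda+4)\cdot(\lambda+1)J\ \le\ J/2 .
\]
Hence $J$ is at most twice the number of insertions requested from outside. In particular $J\le2J_0<2^\lambda$, so by induction the assumption $J\le2^\lambda$ never fails. Let $\Sigma$ be the sum of $q$ over all calls of $\Refine$ that enter Case 1 or Case 2. We have shown that $J\le2u$ and $\Sigma=\tO(u)$. Creating groups and deleting probes take $\tO(u)$ time in total.

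Next we bound the cost of changing a subspace $W_v$. A node loses at least an $\varepsilon$ fraction of its ends whenever it gives rise to a new node, so this happens at most $1+\lambda/\varepsilon$ times. A new node has one more mark than its parent, and a node has at most two marks. Hence a group has $O((\lambda/\varepsilon)^2)$ nodes at $v$. At most $K(\lambda+1)$ groups exist at a time. So changing $W_v$ takes $\tO(1)$ time.

It remains to account for the draws. Each takes $\tO(1)$ expected time, because $\Refine$ costs $\tO(q)$ and is called with probability at most $1/q$. Condition on the past and on the chosen cluster. If at least $\varepsilon q$ of its offered ends belong to active probes, then $d$ increases with probability at least $\varepsilon$. Otherwise, with probability at least $(1-\varepsilon)/q$, the procedure $\Refine$ is called and $\Sigma$ increases by $q$. In both cases $d/\varepsilon+2\Sigma$ increases by at least $1$ in expectation. The expected number of draws is therefore at most
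\[
\E[d/\varepsilon+2\Sigma]=\tO(\E[u+d]).
\]
Together with Lemma~\ref{lem:offer}, this proves Theorem~\ref{thm:sampler}, and the proof of Theorem~\ref{thm:main} is complete.\qed

\section{Concluding remarks}\label{sec:remarks}
\paragraph{Bit-complexity.}
Let $\F=\mathbf{Q}$. Scale the blocks to be integral, represent lines by integer vectors, and take a coordinate axis whenever a line may be chosen freely. Every line of a frame then arises from an axis, or from the kernel or image of a block, by applying blocks and their adjugates. One search and one augmentation lengthen such a product by $O(r)$ factors, so its length is always $O(r^2)$. The probes and the sampler only copy these lines or combine a bounded number of them with the blocks, and they never feed a line back into the frames. Thus all numbers have polynomial bit-size. The time bounds above count field operations.

\paragraph{Several variables in one block.}
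The proofs do not use that $G$ is simple. The bounds $\tO(m+r^2)$ and $O(mr)$ therefore hold when each block is an arbitrary $2\times2$ linear symbolic matrix in variables of its own, with $m$ the total number of variables. Smaller blocks can be padded with zeros.

\paragraph{Open problems.}
Theorem~\ref{thm:main} settles the complexity in terms of $\mu$ and $\nu$, up to logarithmic factors, for algorithms that may use randomness. Two stronger statements remain open. One is a deterministic $\tO(\mu\nu)$ bound; the proof of Lemma~\ref{lem:success} depends on drawing each probe at the right rate under every cut. The other is a bound of $m^{1+o(1)}$. Our term $r^2$ comes from restarting the search after each augmentation, and it dominates when $m$ is much smaller than $r^2$.

\end{document}
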